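# Online Policies for Wireless Networks with Energy Harvesting Transmitters and Receivers: The Price of Causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much throughput an energy harvesting system must lose because it cannot see the future. Energy arrivals and channel gains are arbitrary sequences revealed slot by slot, batteries have any size, and the benchmark is the offline optimum. For a link with one battery, we find the minimax loss exactly, together with a policy that attains it. If transmission may stop at any time up to slot $N$, the loss per slot is
$$\tfrac12\ln\sum_{n=1}^N\frac{(n-1)^{n-1}}{n^n}\quad\text{nats}.$$
If the deadline is known, the loss is given by a short recursion. Both values are $\frac12\ln(\ln N/e)+o(1)$, an exponential improvement on the earlier logarithmic bound, and fading increases neither. We then turn to networks whose receivers also store harvested energy and pay exponential decoding costs. For two-hop, multiple access and broadcast networks, the loss remains $\frac12\ln\ln N+O(1)$. This includes the non-convex problem of successive cancellation decoding. With $K$ batteries, the optimal loss is $\frac12\ln\ln(KN)+O(1)$ if the nodes coordinate their spending and $K\le2^N$. It is $\frac12\ln(K\ln N)+O(1)$ if they do not and $K\le\sqrt N$.

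## I. Introduction

A node that lives on harvested energy must decide how much to spend before it learns what it will harvest next. The basic theory of such nodes assumes this difficulty away and computes the best *offline* schedule, with all arrivals and channel gains known in advance. This has been done for single links [2]–[4] and for multiple access, broadcast and two-hop networks [5]–[7]. Arafa and Ulukus [1], following [8], did it for networks whose receivers also harvest energy and spend it on decoding. The practical meaning of all these schedules depends on how close an *online* policy, which sees only the past and the present, can come to them.

For a single transmitter with i.i.d. arrivals, Shaviv and Özgür [9] showed that a loss of 0.72 bits per slot suffices; see [10], [11] for refinements and for block i.i.d. arrivals. The offline theory, however, concerns arbitrary sequences, and for these much less is known. Completion time admits constant competitive ratios [12], [13]. The competitive ratio for throughput is as large as the number of slots $N$ under arbitrary fading [14]; see also [15]. Vanishing regret is obtained in [16], but against the best fixed linear policy rather than the offline optimum.

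The work closest to ours is that of Gómez-Vilardebó and Gündüz [17]. They posed the problem of minimizing the *competitive rate gap* of a single link, which is the worst-case difference between the offline and online rates, and proved an upper bound logarithmic in $N$. We recall later single-link work on this criterion by the first of these authors but could not consult it, so special cases of Theorem 1 may appear there.

In this paper, we first solve this problem exactly, allowing arbitrary fading, a finite battery, and a receiver with decoding costs but no storage. The optimal policy passes the arrivals through a linear filter, uses the output as a water level, and feeds the noise floor back into the filter as if it were energy. The worst input is a sequence of isolated bursts on a static channel. Over an unlimited horizon, the gap for a battery of size $B$ is $\frac12\ln(\ln B/e)+o(1)$, so the constant gap of [9] to the offline optimum cannot extend to arbitrary arrivals.

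We then consider the networks of [1]. For the two-hop network, we show that each node may set its budget from its own arrivals alone. For the multiple access channel (MAC) and the broadcast channel (BC), we give a pricing policy whose gap is asymptotically within one bit of the best possible. It needs no convexity. Hence it competes with the *global* offline optimum of the successive cancellation problem, for which [1] finds a local optimum. We also determine how the gap grows with the number of nodes, with and without coordination.

Several of our tools have precedents. Linear filters of arrivals are used in [16]. Our filter weights telescope like those in Pólya's proof of Carleman's inequality [18]. Lemma 4 uses the zero-inventory argument of Wagner and Whitin [19]. Harmonic shares are familiar in dynamic fair division [20], exponential prices come from online routing [21], and the halving adversary of Theorem 5 comes from load balancing [22].

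## II. Single-User Channel

Rates are in nats unless stated otherwise. Let $g(p)=\frac12\ln(1+p)$ and $f=g^{-1}$. Decoding at rate $r$ costs $\phi(r)$, where $\phi$ is convex and strictly increasing with $\phi(0)=0$. We write $\psi=\phi^{-1}$.

A node with battery size $B\in(0,\infty]$ harvests $E_t\ge0$ at the start of slot $t$ and spends $p_t$, where
$$b_t=\min\{b_{t-1}-p_{t-1}+E_t,\;B\},\qquad 0\le p_t\le b_t,\qquad b_0=p_0=0. \tag{1}$$
The rate in slot $t$ is
$$U_t(p_t)=\tfrac12\ln\Psi_t(p_t), \tag{2}$$
where $\Psi_t$ is any continuous, concave, non-decreasing function on $[0,\infty)$ with $\Psi_t(0)=1$. This covers two settings of [1].

- The receiver harvests $\bar E_t$ and has no battery, and $\phi$ is arbitrary. We also allow a fading gain $h_t$. Then $\Psi_t(p)=1+\min\{h_tp,\,f(\psi(\bar E_t))\}$.
- Both nodes have infinite batteries, the channel is static, and $\phi=cf$. Then $\Psi_t(p)=1+p$, and the cumulative arrivals are replaced by $\min\{\sum_{i\le t}E_i,\ \sum_{i\le t}\bar E_i/c\}$.

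An online policy chooses $p_t$ from $(E_i,\Psi_i)_{i\le t}$. Let $\mathrm{ALG}_T$ be its throughput in the first $T$ slots, in expectation if it is randomized. Let $\mathrm{OPT}_T$ be the offline optimum for deadline $T$. The minimax gaps with a known and an unknown deadline are
$$G_N=\inf\sup\frac{\mathrm{OPT}_N-\mathrm{ALG}_N}{N},\qquad \Gamma_N=\inf\sup\max_{T\le N}\frac{\mathrm{OPT}_T-\mathrm{ALG}_T}{T}. \tag{3}$$
The infimum is over online policies, and the supremum is over battery sizes and input sequences.

### A. The Minimax Gap

The answer involves two sequences. With $0^0=1$, let
$$a_n=\frac{(n-1)^{n-1}}{n^n},\qquad A_N=\sum_{n=1}^Na_n .$$
Let $R_0=0$ and
$$R_n=\min_{\substack{x_i>0\\ x_1+\dots+x_n\le1}}\ \max_{1\le T\le n}\Big\{R_{n-T}-\sum_{i=1}^T\ln(Tx_i)\Big\}. \tag{4}$$
This is a convex program. Its minimum is attained because the objective diverges when any $x_i\to0$. The arithmetic-geometric mean (AM-GM) inequality gives $R_n\ge0$.

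**Lemma 1.** *The sequence $a_n$ is decreasing, $a_1\cdots a_n=n^{-n}$, and $A_N=(\ln N)/e+O(1)$. If $x_1,\dots,x_L>0$ have sum at most 1, then some $T\le L$ satisfies*
$$\sum_{i=1}^T\ln(Tx_i)\le-T\ln A_L .$$

**Proof:** The product telescopes. The bounds $a_{n+1}<1/(en)<a_n$ give the other claims about $a_n$.

If the last claim fails, all partial sums of $d_i=\ln(A_Lx_i/a_i)$ are positive. Since $a_i$ is positive and decreasing, summation by parts gives $\sum a_id_i>0$. Then
$$A_L\sum x_i=\sum a_ie^{d_i}\ge\sum a_i(1+d_i)>A_L,$$
a contradiction. ■

We next dispose of the battery limit. Given an online policy, start a new *segment* in slot 1 and in every slot where its battery overflows, that is, where $b_{t-1}-p_{t-1}+E_t>B$. Put $W_t=b_t$ in the first slot of a segment, and $W_t=E_t$ otherwise. These quantities are known causally.

**Lemma 2.** *The online policy is feasible if, for each segment with first slot $s$ and each $t$ in it,*
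$$\sum_{i=s}^tp_i\le\sum_{i=s}^tW_i. \tag{5}$$
*Every feasible offline policy $p^*$ also satisfies (5), with the same segments and the same $W_i$.*

**Proof:** Within the segment, $b_t=\sum_{i=s}^tW_i-\sum_{i=s}^{t-1}p_i$, which proves the first claim. In slot $s$, the offline battery holds at most $b_s$, because $s=1$ or $b_s=B$. In each later slot it gains at most $E_t$. ■

A *schedule* is an array $q_{j,t}>0$, $1\le j\le t\le N$, with $\sum_{t\ge j}q_{j,t}\le1$ for every $j$. Its loss on an interval $[j,k]$ is
$$\ell(j,k)=-\sum_{i=j}^k\ln\big((k-j+1)\,q_{j,i}\big),$$
which is non-negative by AM-GM.

Each schedule defines a policy. In slot $t$ of a segment starting at $s$, write $q=q_{t,t}$ and compute
$$z_t=qW_t+\sum_{j=s}^{t-1}q_{j,t}(W_j+\beta_j), \tag{6}$$
$$p_t=\arg\max_{0\le p<z_t/q}\big\{q\ln\Psi_t(p)+(1-q)\ln(z_t-qp)\big\},\qquad \beta_t=\frac{z_t-p_t}{1-q}. \tag{7}$$
There are two boundary cases. If $z_t=0$, which happens only before the first energy arrives, set $p_t=\beta_t=0$. If $q=1$, which can happen only for $t=N$, set $p_t=z_t$.

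On a fading channel with $\Psi_t(p)=1+h_tp$, the rule is water-filling:
$$p_t=\big(z_t-(1-q)/h_t\big)^+ .$$
Whenever $p_t>0$, the quantity $\beta_t$ fed back into (6) is the noise floor $1/h_t$.

**Lemma 3.** *The policy is feasible, and it satisfies*
$$p_t+\beta_t=\sum_{j=s}^tq_{j,t}(W_j+\beta_j). \tag{8}$$
*If $z_t>0$ and $q<1$, then $\beta_t>0$ and*
$$\frac{\Psi_t(p)}{\Psi_t(p_t)}\le\frac{\beta_t+p}{\beta_t+p_t}\qquad\text{for all }p\ge0. \tag{9}$$

**Proof:** By (7), $p_t+\beta_t=z_t+q\beta_t$, which is (8). If $q=1$, (8) holds for any value of $\beta_t$.

Let $z_t>0$ and $q<1$. Then
$$\frac{1-q}{z_t-qp_t}=\frac1{\beta_t+p_t}.$$
By optimality in (7), this number is at least the right derivative of $\ln\Psi_t$ at $p_t$. If $p_t>0$, it is also at most the left derivative. Hence $\Psi_t(p_t)/(\beta_t+p_t)$ is a supergradient of $\Psi_t$ at $p_t$, which is (9). Taking $p=0$ in (9) gives $\beta_t>0$.

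Finally, summing (8) gives $\sum_{i=s}^t(p_i+\beta_i)\le\sum_{i=s}^t(W_i+\beta_i)$. This is (5). ■

The next lemma shows that isolated bursts are the worst input for any schedule.

**Lemma 4.** *Let $d_i>0$ and $V_i\ge0$, $s\le i\le t$, satisfy $\sum_{i=s}^kd_i\le\sum_{i=s}^kV_i$ for all $k\in[s,t]$. Put $X_i=\sum_{j=s}^iq_{j,i}V_j$. Then $[s,t]$ has a partition into intervals $[j,k]$ such that*
$$\sum_{i=s}^t\ln\frac{d_i}{X_i}\le\sum_{[j,k]}\ell(j,k).$$

**Proof:** Lowering the last entries of $V$ can only increase the left side, so we may assume $\sum V_i=\sum d_i$. Let $I_k=\sum_{i=s}^k(V_i-d_i)$ be the surplus after slot $k$. The conditions $V\ge0$, $I_k\ge0$ and $I_t=0$ define a polytope on which $V_s>0$. The left side is continuous and convex in $V$ on this polytope. It therefore suffices to treat a vertex.

At a vertex, $V_j>0$ with $j>s$ forces $I_{j-1}=0$. To see this, suppose $I_{j-1}>0$, and let $j'<j$ be the last index with $V_{j'}>0$. Then $I_i\ge I_{j-1}>0$ for $j'\le i<j$. A small amount can thus be moved between $V_{j'}$ and $V_j$ in either direction, which is impossible at a vertex.

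The positive entries of $V$ therefore cut $[s,t]$ into intervals $[j,k]$ with $V_j=d_j+\dots+d_k$. On such an interval, of length $n$, we have $X_i\ge q_{j,i}V_j$. By AM-GM, $\prod_{i=j}^kd_i\le(V_j/n)^n$. The interval contributes at most $\ell(j,k)$. ■

**Theorem 1.** *For every $N$,*
$$\Gamma_N=\tfrac12\ln A_N,\qquad G_N=\frac{R_N}{2N}.$$
*Policy (6)–(7) achieves these gaps for every battery size and every input. For $\Gamma_N$, its schedule is $q_{j,t}=a_{t-j+1}/A_N$. For $G_N$, the row $(q_{j,j},\dots,q_{j,N})$ is a minimizer of (4) with $n=N-j+1$.*

*No policy, deterministic or randomized, does better even on the static channel $\Psi_t(p)=1+p$ with $B=\infty$. On this channel with finite $B$, no policy does better by more than $\frac12\ln(1+N/B)$.*

**Proof:** *Achievability.* Fix $T$ and a feasible offline policy $p^*$. Both policies earn zero before the first arrival, so we omit those slots. By (9),
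$$\sum_{t\le T}\big[U_t(p_t^*)-U_t(p_t)\big]\le\frac12\sum_{t\le T}\ln\frac{\beta_t+p_t^*}{\beta_t+p_t}. \tag{10}$$
If $q_{N,N}=1$, choose $\beta_N>0$ so that (9) describes a supporting line of $\Psi_N$ at $p_N$. If that line is horizontal, let $\beta_N\to\infty$ in the bound below, which holds for every $\beta_N>0$.

In each segment, cut at $T$, apply Lemma 4 with $d_t=p_t^*+\beta_t$ and $V_t=W_t+\beta_t$. Its hypothesis follows from Lemma 2, and $X_t=p_t+\beta_t$ by (8). Since $\ell\ge0$, we may add the omitted slots as one more interval. Thus (10) is at most $\frac12\sum\ell(j,k)$ for some partition of $[1,T]$.

For the first schedule, Lemma 1 gives $\ell(j,k)=(k-j+1)\ln A_N$, so the sum is $T\ln A_N$. For the second, (4) gives $\ell(j,k)\le R_{N-j+1}-R_{N-k}$. When $T=N$, these bounds telescope to $R_N$.

*Converse.* For a given input, the powers satisfying (1) form a convex set, and $g$ is concave. Replacing a randomized policy by its mean therefore keeps it online and feasible, and does not lower its throughput. So we consider deterministic policies.

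We build the input in *epochs*. An epoch begins with an arrival $W$ and contains no other arrival. If $B=\infty$, fix $\epsilon>0$ and take $W$ so large that $N$ plus all earlier arrivals is at most $\epsilon W$. If $B<\infty$, take $W=B$ and $\epsilon=N/B$.

Suppose $n$ slots remain. Let $p_1,\dots,p_n$ be the powers the policy would use if nothing more arrived, and put
$$x_i=\frac{1+p_i}{(1+\epsilon)W}.$$
Then $\sum x_i\le1$. By causality, the policy uses $p_1,\dots,p_T$ if the epoch is ended after $T$ slots. An offline policy that spreads $W$ evenly over these slots earns at least $\frac T2\ln(W/T)$. The loss in the epoch is therefore at least
$$-\frac12\sum_{i=1}^T\ln(Tx_i)-\frac T2\ln(1+\epsilon). \tag{11}$$

For $\Gamma_N$, use a single epoch and choose $T$ by Lemma 1. For $G_N$, use (4) to choose $T$ with $-\sum_{i\le T}\ln(Tx_i)\ge R_n-R_{n-T}$, and repeat on the remaining $n-T$ slots. The losses add up to at least $\frac12R_N-\frac N2\ln(1+\epsilon)$. For $B=\infty$, let $\epsilon\to0$. ■

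**Corollary 1.**

*(a) Both $G_N$ and $\Gamma_N$ equal $\frac12\ln(\ln N/e)+o(1)$ as $N\to\infty$.*

*(b) Suppose $B<\infty$ and every $\Psi_t$ has slope at most 1. Over an unlimited horizon, the minimax value of $\limsup_T(\mathrm{OPT}_T-\mathrm{ALG}_T)/T$ is $\frac12\ln(\ln B/e)+o(1)$ as $B\to\infty$.*

**Proof:** (a) Lemma 1 gives the claim for $\Gamma_N$, and $G_N\le\Gamma_N$. For $n>L$, Lemma 1 and (4) give $R_n\ge R_{n-T}+T\ln A_L$ for some $T\le L$. By induction, $R_N\ge(N-L)\ln A_L$. Take $L=\lceil N/\ln N\rceil$.

(b) Restart the first policy of Theorem 1 every $L$ slots, treating the battery content as the first arrival. At a restart, the offline battery exceeds ours by at most $B$. Clip the offline powers in the block so that they are feasible from our level. Each unit clipped reduces the difference between the two batteries by one unit, so at most $B$ units of energy and $B/2$ nats are removed. The gap is thus at most $\frac12\ln A_L+B/(2L)$. Take $L=\lceil B\ln B\rceil$.

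Conversely, use epochs with $W=B$ whose lengths $T\le L$ are chosen by Lemma 1. Now (11) holds with $\epsilon=L/B$, so the loss per slot is at least $\frac12\ln A_L-\frac12\ln(1+L/B)$. Take $L=\lfloor B/\ln B\rfloor$. ■

### B. General Convex Decoding Costs

If the receiver has a battery and $\phi$ is an arbitrary convex function, no additive bound is possible. For example, let $\phi(r)=r^2$, let $N=2$, and give the transmitter ample energy. The receiver inputs $(W,0)$ and $(W,W)$ require different first-slot decisions, and the resulting loss is proportional to $\sqrt W$.

A multiplicative bound does hold in the single-user model of [1], which has a static channel, infinite batteries and a known deadline. Let $b_t$ and $\bar b_t$ be the two battery levels.

**Theorem 2.** *For every $\phi$, the policy*
$$r_t=\min\Big\{g\Big(\frac{b_t}{N-t+1}\Big),\ \psi\Big(\frac{\bar b_t}{N-t+1}\Big)\Big\}$$
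*achieves $\mathrm{ALG}_N\ge\frac12\mathrm{OPT}_N$.*

**Proof:** Both nodes can sustain $r_t$ until the deadline, so $r_t$ is non-decreasing. Put $r_0=0$, and let $r^*$ be the offline rates. Fix $t$, and let $c\in\{f,\phi\}$ be the cost function of a node attaining the minimum. Counting its harvest up to slot $t$ gives
$$\sum_{i\le t}c(r_i^*)\le\sum_{i\le t}c(r_i)+(N-t)c(r_t). \tag{12}$$
If $r_t=0$, then $r_i^*=0$ for all $i\le t$.

Otherwise, convexity gives a finite non-zero measure $\nu$ on $[0,r_t)$ with $\int(r-\theta)^+\nu(d\theta)\le c(r)$ for all $r\ge0$, and with equality for $r\le r_t$. Hence (12) holds with $c(r)$ replaced by $(r-\theta)^+$ for some $\theta\in[0,r_t)$. Let $s\in[0,t)$ be the last index with $r_s\le\theta$. Then
$$\sum_{s<i\le t}(r_i^*-r_i)\le(N-t)(r_t-\theta)\le\sum_{s<i\le t}(N-i)(r_i-r_{i-1}).$$
Start at $t=N$ and repeat with $s$ in place of $t$. Adding the inequalities gives
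$$\mathrm{OPT}_N-\mathrm{ALG}_N\le\sum_{i=1}^N(N-i)(r_i-r_{i-1})=\sum_{i<N}r_i\le\mathrm{ALG}_N.\qquad\blacksquare$$

## III. Two-Hop Network

From now on, every node has its own battery of arbitrary size. The *gap* of a policy is its worst-case value of $(\mathrm{OPT}_T-\mathrm{ALG}_T)/T$ over all inputs and all $T\le N$. Unless stated otherwise, we assume
$$\phi\big((r-s)^+\big)\le e^{-2s}\phi(r)\qquad\text{for all }r,s\ge0. \tag{13}$$
This holds for $\phi(r)=c(e^{dr}-1)$ with $d\ge2$. In particular it holds for $\phi=f$, the cost used for the MAC and the BC in [1]. By (13), multiplying the argument of $\psi$ by $\rho\ge1$ adds at most $\frac12\ln\rho$ to its value. The same is true of $g$.

Consider a source, a full-duplex decode-and-forward relay with a data buffer, and a destination. They spend $p_t$, $\tilde p_t$ and $\bar p_t$, respectively, and the two hops have arbitrary gains $h_t$ and $\tilde h_t$. The goal is to maximize $\sum_t\tilde r_t$ subject to (1) at each node and
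$$f(r_t)\le h_tp_t,\qquad \phi(r_t)+\frac{f(\tilde r_t)}{\tilde h_t}\le\tilde p_t,\qquad \phi(\tilde r_t)\le\bar p_t,\qquad \sum_{i\le t}\tilde r_i\le\sum_{i\le t}r_i .$$
A zero gain forces a zero rate on its hop.

We call a policy *local* if each node's budget depends only on its own energy arrivals. The rates may still adapt to the current budgets and gains. Let $H_N=\sum_{n\le N}1/n$. In slot $t$ of a segment starting at $s$, the *harmonic rule* withdraws
$$p_t=\frac1{H_N}\sum_{j=s}^t\frac{W_j}{t-j+1} \tag{14}$$
and discards whatever is not used. This rule is local, and it is feasible by Lemma 2.

**Lemma 5.** *Under (14), every feasible $p^*$ satisfies $\sum_{t\le T}p_t^*/p_t\le H_NT$, where $0/0=0$.*

**Proof:** Fix a segment, cut it at $T$, and omit any slots before the first arrival. Let $\tau(j)$ be the last slot that minimizes $p_t$ over the slots $t\ge j$ of the segment. By Lemma 2, $p^*$ can be paid for from the amounts $W_j$ in order of arrival, each being used in slot $j$ or later. Therefore
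$$\sum_t\frac{p_t^*}{p_t}\le\sum_j\frac{W_j}{p_{\tau(j)}} .$$
The function $\tau$ is constant on $[j,\tau(j)]$. So the segment splits into intervals $[j,k]$ on which $\tau=k$. On each of them, (14) gives
$$p_k\ge\frac{W_j+\dots+W_k}{H_N(k-j+1)} .$$
Each interval thus contributes at most $H_N$ times its length. ■

Let all three nodes follow (14), and let the relay divide its budget equally between decoding and transmitting. The two hops can then support
$$c_t=\min\{g(h_tp_t),\psi(\tilde p_t/2)\},\qquad \tilde c_t=\min\{g(\tilde h_t\tilde p_t/2),\psi(\bar p_t)\}.$$
The source sends at rate $c_t$. The relay forwards as much of its data as $\tilde c_t$ allows.

**Theorem 3.** *This policy has gap at most $\frac12\ln(1+4H_N)$, and every online policy has gap at least $\frac12\ln A_N$. The minimax gap is therefore $\frac12\ln\ln N+O(1)$.*

**Proof:** Mark the offline quantities with stars, and let
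$$\rho_t=\max\{1,\ p_t^*/p_t,\ 2\tilde p_t^*/\tilde p_t,\ \bar p_t^*/\bar p_t\}.$$
Then $r_t^*\le c_t+\frac12\ln\rho_t$ and $\tilde r_t^*\le\tilde c_t+\frac12\ln\rho_t$.

Let $k\in[0,T]$ be the last time at which the online buffer is empty. Then
$$\mathrm{ALG}_T=\sum_{t\le k}c_t+\sum_{k<t\le T}\tilde c_t,\qquad \mathrm{OPT}_T\le\sum_{t\le k}r_t^*+\sum_{k<t\le T}\tilde r_t^* ,$$
where the inequality follows from data causality at time $k$. The difference is at most $\frac12\sum_{t\le T}\ln\rho_t$. Lemma 5 gives $\sum_{t\le T}\rho_t\le(1+4H_N)T$, and Jensen's inequality gives the upper bound.

For the lower bound, give the relay and the destination ample energy and apply Theorem 1. ■

## IV. Multiple Access Channel

We treat the MAC as a special case of a general network with $K$ batteries. Slot $t$ reveals the arrivals and a function $U_t(\mathbf p)$, the best weighted sum rate attainable with budgets $\mathbf p=(p_1,\dots,p_K)$. We assume only that $U_t$ is real-valued, non-decreasing and upper semicontinuous, and that
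$$U_t(\theta\mathbf p)\ge U_t(\mathbf p)-\tfrac12\ln(1/\theta),\qquad0<\theta\le1. \tag{15}$$
We do not assume that $U_t$ is concave. A fading link with a battery at each end is one example, with $U_t=\min\{g(h_tp_1),\psi(p_2)\}$.

### A. Simultaneous and Successive Cancellation Decoding

For the two-user MAC, $K=3$ and node 3 is the receiver. Fix non-negative weights with $\mu_1+\mu_2=1$, and let $U_t$ be the maximum of $\mu_1r_1+\mu_2r_2$. With simultaneous decoding, the constraints are
$$f(r_k)\le h_{kt}p_k\ \ (k=1,2),\qquad f(r_1+r_2)\le h_{1t}p_1+h_{2t}p_2,\qquad\phi(r_1+r_2)\le p_3 .$$
With successive cancellation and user 2 decoded first, they are
$$f(r_1)\le h_{1t}p_1,\qquad e^{2r_1}f(r_2)\le h_{2t}p_2,\qquad\phi(r_1)+\phi(r_2)\le p_3 .$$

**Lemma 6.** *Both models satisfy the assumptions above.*

**Proof:** Monotonicity is clear. Upper semicontinuity holds because the constraints are closed and keep the rates locally bounded.

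Let $s=\frac12\ln(1/\theta)$, and replace each $r_k$ by $(r_k-s)^+$. The new sum rate is at most $(r_1+r_2-s)^+$. Since $f$ and $\phi$ satisfy (13), every left side is multiplied by at most $\theta$. The weighted sum rate falls by at most $s$, which proves (15). ■

We now describe a coordinated policy for the general network. Assume $KN\ge2$, and let $\Lambda>1$ solve
$$e^\Lambda=1+KN\Lambda .$$
Then $\Lambda=(1+o(1))\ln(KN)$.

Each node forms its own segments as in Lemma 2. Each amount $W_j$ is a *packet*, which is live from its arrival to the end of its segment. A packet of which a fraction $x_j$ has been used has price $\lambda_j=e^{\Lambda x_j}/(2K)$.

In slot $t$, the policy draws fractions $y_j\ge0$ from the live packets. This gives node $k$ the budget $p_k(\mathbf y)=\sum_jy_jW_j$, summed over its own packets. The policy chooses $\mathbf y_t$ to maximize
$$U_t(\mathbf p(\mathbf y))-C_t(\mathbf y),\qquad C_t(\mathbf y)=\frac1\Lambda\sum_j\lambda_j\big(e^{\Lambda y_j}-1\big). \tag{16}$$
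A maximizer exists, since (15) limits $U_t$ to logarithmic growth. The constraint $x_j\le1$ is not imposed. The next lemma shows that it holds automatically.

**Lemma 7.** *The policy is feasible.*

**Proof:** Compare $\mathbf y_t$ with $\theta\mathbf y_t$ in (16). Since $C_t$ is convex with $C_t(\mathbf 0)=0$, (15) gives
$$(1-\theta)C_t(\mathbf y_t)\le C_t(\mathbf y_t)-C_t(\theta\mathbf y_t)\le\tfrac12\ln(1/\theta).$$
Letting $\theta\to1$ gives $C_t(\mathbf y_t)\le\frac12$.

The prices rise in slot $t$ by a total of exactly $\Lambda C_t(\mathbf y_t)$. No price therefore exceeds
$$\frac1{2K}+\frac{\Lambda N}2=\frac{e^\Lambda}{2K}.$$
Thus $x_j\le1$ throughout, which implies (5). ■

**Theorem 4.** *In every such network, the gap of policy (16) is at most*
$$\frac12\ln\frac{\Lambda}{\ln2}+\frac1{2\Lambda}. \tag{17}$$

**Proof:** By Lemma 2, any feasible offline policy can be written as $\mathbf p_t^*=\mathbf p(\mathbf y_t^*)$, using live packets only and with $\sum_ty_{jt}^*\le1$ for each packet $j$.

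Let $\alpha=(\ln2)/\Lambda<1$, and let $\lambda_j^{\rm end}$ be the price of packet $j$ after slot $T$. Prices never fall, and $2^y-1\le y$ on $[0,1]$. Hence
$$\sum_{t\le T}C_t(\alpha\mathbf y_t^*)\le\frac1\Lambda\sum_j\lambda_j^{\rm end}\le\frac{T}{2\Lambda}+\sum_{t\le T}C_t(\mathbf y_t).$$
The last step holds because at most $KT$ packets have arrived, each with initial price $1/(2K)$.

Now compare $\mathbf y_t$ with $\alpha\mathbf y_t^*$ in (16), and sum over $t$. The terms $C_t(\mathbf y_t)$ cancel, leaving
$$\mathrm{ALG}_T\ge\sum_{t\le T}U_t(\alpha\mathbf p_t^*)-\frac T{2\Lambda}.$$
Applying (15) with $\theta=\alpha$ completes the proof. ■

Thus, for either decoding scheme and any choice of weights, an online policy comes within (17) per slot of the boundary of the offline departure region in that direction. The weights $(1,0)$ give a single link, so no uniform bound below $\frac12\ln A_N$ is possible. For fixed $K$, the two bounds differ by $\frac12\log_2(e/\ln2)+o(1)$ bits, which is less than one bit for large $N$.

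### B. Dependence on the Number of Nodes

The lower bounds below hold already for the sum rate of a $K$-user fading MAC with infinite batteries and no decoding cost, where $U_t(\mathbf p)=g(\sum_kh_{kt}p_k)$.

**Theorem 5.**

*(a) For $K\ge2$, every online policy has gap at least $\frac12\ln\big(\min\{N,\lfloor\log_2K\rfloor\}/2\big)$.*

*(b) The harmonic rule has gap at most $\frac12\ln(1+KH_N)$ in every network with $K$ batteries. For $K\le N$, every local policy has gap at least $\frac12\ln\big(KA_{\lfloor N/K\rfloor}\big)$.*

*Consequently, the minimax gap is $\frac12\ln\ln(KN)+O(1)$ for $K\le2^N$. For local policies, it is $\frac12\ln(K\ln N)+O(1)$ for $K\le\sqrt N$. Here $N\ge2$, and the $O(1)$ terms are bounded by absolute constants.*

**Proof:** As in Theorem 1, it suffices to prove the lower bounds for deterministic policies. In both, each user harvests $W$ in slot 1 and nothing later, and we let $W\to\infty$ at the end.

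(a) Let $T=\min\{N,\lfloor\log_2K\rfloor\}$, and let $S_1$ be a set of $2^T$ users. In slot $t$, the gain is 1 on $S_t$ and 0 elsewhere. Let $x_tW$ be the average energy spent in that slot by the members of $S_t$. Let $S_{t+1}$ be the half of $S_t$ that has spent the most so far.

By induction, the members of $S_t$ have spent on average at least $(x_1+\dots+x_t)W$ by the end of slot $t$. Hence $\sum_tx_t\le1$. Offline, the users in $S_t\setminus S_{t+1}$ can spend all their energy in slot $t$. By AM-GM, the gap is at least
$$\frac1{2T}\sum_{t\le T}\ln\frac{|S_t|W/2}{|S_t|W(x_t+1/W)}\ge\frac12\ln\frac{T}{2(1+T/W)} .$$

(b) Let $\rho_t=\max\{1,\max_kp_{kt}^*/p_{kt}\}$. Monotonicity and (15) give $U_t(\mathbf p_t^*)\le U_t(\mathbf p_t)+\frac12\ln\rho_t$. Lemma 5 and Jensen's inequality then give the upper bound.

For the lower bound, note that the budgets $p_{kt}$ of a local policy do not depend on the gains. Form $L=\lfloor N/K\rfloor$ frames of $K$ slots each, and put
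$$x_i=\frac1{K(W+N)}\sum_{k=1}^K\ \sum_{t\in\text{frame }i}(1+p_{kt}).$$
Then $\sum_ix_i\le1$. By Lemma 1, some $I\le L$ satisfies $\sum_{i\le I}\ln(Ix_i)\le-I\ln A_L$. Set $T=IK$.

In slot $t$, give gain 1 to user $t+c\pmod K$ and gain 0 to the others. Average over the $K$ shifts $c$. By Jensen's inequality, the mean online throughput is at most
$$\frac K2\sum_{i\le I}\ln\frac{(W+N)x_i}K\le\frac T2\ln\frac{W+N}{KIA_L}.$$
For every shift, each user has $I$ usable slots, so $\mathrm{OPT}_T\ge\frac T2\ln(W/I)$. Some shift therefore gives a gap of at least $\frac12\ln(KA_L)-\frac12\ln(1+N/W)$.

The final statements follow from (a), (b), Theorems 1 and 4, and the inequality $\max\{\ln K,\ln N\}\ge\frac12\ln(KN)$. ■

## V. Broadcast Channel

Consider superposition coding to two receivers with noise variances $1$ and $\sigma_t^2\ge1$. As in [1], the strong receiver decodes both messages and the weak receiver decodes only its own. Let $p_1$, $p_2$ and $p_3$ be the budgets of the transmitter, the strong receiver and the weak receiver. The rates must satisfy
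$$(\sigma_t^2-1)f(r_2)+f(r_1+r_2)\le p_1,\qquad\phi(r_1+r_2)\le p_2,\qquad\phi(r_2)\le p_3 .$$
We again maximize $\mu_1r_1+\mu_2r_2$, with $\mu_1+\mu_2=1$.

**Corollary 2.** *With batteries at all three nodes, the gap (17) with $K=3$ is achievable. If the receivers have no batteries, the gap $\max\{\mu_1,\mu_2\}\cdot\frac12\ln A_N$ is achievable for every $\phi$, whether or not (13) holds.*

**Proof:** The proof of Lemma 6 applies unchanged, so the first claim follows from Theorem 4.

For the second claim, if $\mu_1\ge\mu_2$, moving all the rate to user 1 preserves the constraints and does not lower the objective. The problem then has the form (2), scaled by $\mu_1$.

If $\mu_1<\mu_2$, put $v=f(r_1+r_2)$ and $w=f(r_2)$. The constraints, including $w\le v$, become linear in $(v,w,p_1)$. The objective is $\frac{\mu_2}2$ times the logarithm of
$$(1+v)^{\mu_1/\mu_2}(1+w)^{1-\mu_1/\mu_2}.$$
This weighted geometric mean is concave in $(v,w)$. Its maximum over the constraints is therefore a concave, continuous, non-decreasing function $\Psi_t(p_1)$ with $\Psi_t(0)=1$. Theorem 1 applies in both cases. ■

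## VI. Numerical Results

The table evaluates our formulas in bits per slot. The last row is the guarantee of the schedule $q_{j,t}=1/N$, which divides each arrival evenly, and shows the logarithmic growth that we improve on.

| $N$ | $10$ | $10^2$ | $10^3$ | $10^6$ | $10^9$ |
|---|---|---|---|---|---|
| Single battery, exact $\Gamma_N$ | 0.44 | 0.71 | 0.91 | 1.30 | 1.55 |
| MAC and BC, bound (17) with $K=3$ | 1.57 | 1.83 | 2.02 | 2.38 | 2.62 |
| Two-hop, local policy | 1.83 | 2.22 | 2.48 | 2.94 | 3.21 |
| $\frac12\log_2N$ | 1.66 | 3.32 | 4.98 | 9.97 | 14.95 |

Over a thousand slots, complete knowledge of the future energy and fading is worth less than one bit per slot to a single link. Knowledge of the deadline matters mainly for small $N$. For $N=2$, the minimizer of (4) is $(3/4,1/4)$ and $R_2=\ln(4/3)$. This gives $G_2\approx0.10$ bits, against $\Gamma_2\approx0.16$ bits.

## VII. Conclusions and Future Directions

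We found the exact worst-case cost of causality for an energy harvesting link with one battery. It is doubly logarithmic in the horizon, and it is unchanged by fading or by the decoding costs of a receiver without storage. The same growth holds for the two-hop, multiple access and broadcast networks of [1] with exponential decoding costs and a battery at every node. The offline optimum is thus attainable online to within a few bits per slot over any practical horizon, with no statistical model. In large networks, coordination reduces the dependence on the number of nodes from $\ln K$ to $\ln\ln K$.

With several batteries, our upper and lower bounds still differ by an additive constant. For general convex decoding costs with storage at the receiver, we do not know whether the factor in Theorem 2 is the best possible. Fixed processing and decoding costs violate (15) and are not covered by our results.
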